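\documentclass{amsart}
\usepackage{amssymb,parskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{question}{Question}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\mult}{mult}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\oO}{\mathcal O}
\newcommand{\diff}{^{\mathrm{diff}}}

\title{Seshadri constants, generic fibers and adjunction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Baltes expressed Seshadri constants of surfaces through cones of nested Hilbert schemes, and deduced a lower bound from nef cones that had been computed by Bridgeland stability. We give short proofs of both theorems. The formula for the effective cone holds because the generic fiber of $X^{[r,r+1]}\to X^{[r]}$ has Picard rank two. The lower bound follows, with two hypotheses removed, from adjunction and the fact that a product of two consecutive integers is non-negative.
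\end{abstract}
\maketitle

\section{Introduction}
Seshadri constants, which go back to Demailly \cite{Dem}, measure how singular a curve of given degree can be at prescribed points. In \cite{Bal} Baltes related them to Hilbert schemes of points. The introduction of that paper states two theorems: a description of Seshadri constants by cones of divisors, and an explicit lower bound.

This note reproves both in full, using no result of \cite{Bal}. It is arranged as follows:
\begin{itemize}
\item Section \ref{sec:background} lists the standard facts that we need.
\item Section \ref{sec:cones} treats the cones of the nested Hilbert scheme.
\item Section \ref{sec:bounds} proves the lower bound. It is independent of Sections \ref{sec:background} and \ref{sec:cones}.
\end{itemize}
Throughout, $X$ is a smooth complex projective surface, $H$ is an ample divisor and $r\ge1$. The notation is that of \cite{Bal}.
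\begin{itemize}
\item For $Z$ in the Hilbert scheme $X^{[r]}$, let $E_Z$ be the Cartier divisor on $\Bl_ZX$ cut out by the ideal of $Z$, and put
\[
\varepsilon(H,Z)=\sup\{\lambda>0\mid H-\lambda E_Z\text{ is ample}\}.
\]
For reduced $Z$ this is the infimum of $C.H/\sum_{x\in Z}\mult_xC$ over the integral curves $C$ meeting $Z$. We set
\[
\varepsilon_{\inf}(H,r)=\inf_{Z\in X^{[r]}}\varepsilon(H,Z),\qquad
\varepsilon(H,r)=\sup_{Z\in X^{[r]}\text{ reduced}}\varepsilon(H,Z),
\]
and $\varepsilon(H)=\varepsilon_{\inf}(H,1)$.
\item The nested Hilbert scheme $X^{[r,r+1]}$ is the blowup of $X^{[r]}\times X$ along the universal family. We write $E$ for the exceptional divisor, $H\diff$ for the pullback of $H$ from $X$, and $p$ for the projection to $X^{[r]}$. We abbreviate
\[
D_\lambda=H\diff-\lambda E.
\]
\end{itemize}

\begin{theorem}[Baltes]\label{thm:cones}
Let $A$ range over the ample divisors on $X^{[r]}$.
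\begin{enumerate}
\item We have
\[
\varepsilon_{\inf}(H,r)=\sup\{\lambda>0\mid D_\lambda+p^*A\text{ is ample for some }A\}.
\]
\item If $\Pic X=\ZZ H$, then
\[
\frac{H^2}{r\,\varepsilon(H,r)}=\sup\{\lambda\mid D_\lambda+p^*A\text{ is $\QQ$-effective for some }A\}.
\]
\end{enumerate}
\end{theorem}

Part (1) is a formal consequence of relative ampleness, and our argument for it is only a trimmed version of Baltes's. The simplification is in part (2). The proof in \cite{Bal} works at very general points and distinguishes whether a submaximal curve exists. If one does, it invokes a structure theorem for such curves \cite{SS} and averages over permutations of the points, following \cite[Lemma 2.2]{DKMS}. We work over the function field of $X^{[r]}$, where the $r$ points form a \emph{single} closed point. Every curve is then already symmetric, and the formula reduces to one intersection number. This replaces the averaging, an idea going back to Nagata \cite{Nag}, and no information on submaximal curves is needed.

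The second theorem is the following bound.

\begin{theorem}\label{thm:bound}
Suppose that $\Pic X=\ZZ H$ and $K_X=aH$ with $a\ge0$. Then for every integer $n$
\[
\varepsilon(H)\ge\frac{2H^2n}{(a+1)H^2+n(n+1)+2}.
\]
\end{theorem}

Baltes proves this for $H$ effective and $n^2+n\ge H^2$. He maps $\Bl_xX$ to a Hilbert scheme by means of a fat point, and pulls back a nef class that was constructed in \cite{BHL} from Bridgeland stability conditions. Our proof is one chain of inequalities and uses neither Hilbert schemes nor stability conditions.

Bounding multiplicities by adjunction is a classical approach to Seshadri constants, see Bauer \cite[Theorem 3.1]{Bau}. The arguments closest to ours are those of Szemberg \cite[Section 3]{Sze} and, for K3 surfaces, Knutsen \cite{Knu} and Halic \cite[Section 3]{Hal}. Knutsen also exploits that multiplicities are integers. The bounds in these papers do not contain Theorem \ref{thm:bound}, see Remark \ref{rem:compare}. The step that we add is inequality \eqref{eq:integers}.

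\section{Background on ampleness and nested Hilbert schemes}\label{sec:background}
The scheme $X^{[r]}$ is a smooth irreducible projective variety \cite{Fog}, and the reduced subschemes form a dense open subset $U$. For the description of
\[
\pi\colon X^{[r,r+1]}\to X^{[r]}\times X
\]
as the blowup along the universal family $\mathcal Z$, which is what defines $E$, see \cite[Proposition 2.2]{ES}. In particular $X^{[r,r+1]}$ is integral and $-E$ is $\pi$-ample.

Let $f\colon Y\to S$ be a morphism of complex projective schemes and $L$ a $\QQ$-Cartier divisor on $Y$. We use the following textbook facts.
\begin{itemize}
\item[(A1)] $L$ is ample if and only if it is ample on each reduced irreducible component of $Y$ \cite[Proposition 1.2.16]{Laz}.
\item[(A2)] $L$ is ample on all closed fibers of $f$ if and only if $L+f^*A$ is ample for some ample $A$ \cite[Theorem 1.7.8, Proposition 1.7.10]{Laz}.
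\item[(A3)] The points $s\in S$, closed or not, for which $L$ is ample on $Y_s$ form an open set \cite[Th\'eor\`eme 4.7.1]{EGA}.
\item[(A4)] The sum of a nef and an ample $\QQ$-divisor is ample \cite[Corollary 1.4.10]{Laz}.
\end{itemize}
Fact (A4) holds over any field of characteristic zero, since nefness and ampleness can be tested over the algebraic closure. It has the following usual consequence. On the blowup of a polarized surface along a finite subscheme $Z$ there is a \emph{threshold} $\tau>0$ such that, for $\lambda>0$, the class $H-\lambda E_Z$ is ample exactly when $\lambda<\tau$ and nef exactly when $\lambda\le\tau$.

From now on all coefficients of divisors are rational. As the ample cone is open, this changes none of the suprema above.

\section{Cones of the nested Hilbert scheme}\label{sec:cones}
We read off part (1) of Theorem \ref{thm:cones} from the closed fibers of $p$, and part (2) from its generic fiber.

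\begin{lemma}\label{lem:closed}
Let $\lambda>0$ and let $Z\in X^{[r]}$ be a closed point. Then $D_\lambda$ is ample on $p^{-1}(Z)$ if and only if $\lambda<\varepsilon(H,Z)$.
\end{lemma}
\begin{proof}
The strict transform of $\{Z\}\times X$ is $\Bl_ZX$, and $D_\lambda$ restricts to $H-\lambda E_Z$ on it \cite[Corollary II.7.15]{Har}. Since $\pi$ is an isomorphism away from $\mathcal Z$, the rest of $p^{-1}(Z)$ lies in finitely many fibers of $\pi$. On these $H\diff$ is trivial and $-E$ is ample. Now apply (A1).
\end{proof}

\subsection*{The nef cone}
\begin{proof}[Proof of Theorem \ref{thm:cones}(1)]
Let $\lambda>0$. By (A2) and Lemma \ref{lem:closed}, the divisor $D_\lambda+p^*A$ is ample for some ample $A$ if and only if $\lambda<\varepsilon(H,Z)$ for all $Z$. Small $\lambda$ have this property because $-E$ is $\pi$-ample. The supremum of all such $\lambda$ is $\varepsilon_{\inf}(H,r)$.
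\end{proof}

\subsection*{The effective cone}
Let $K$ be the function field of $X^{[r]}$ and let $F$ be the generic fiber of $p$, regarded over $K$ itself and not over its algebraic closure. We denote the restrictions of $H\diff$, $E$, $D_\lambda$ to $F$ by $H$, $E$, $D_\lambda$.

\begin{lemma}\label{lem:generic}
The surface $F$ is the blowup of $X_K$ at one closed point of degree $r$. It is smooth, with $H.E=0$ and $E^2=-r$. If $\Pic X=\ZZ H$, then $H$ and $E$ generate $\Pic F$.
\end{lemma}
\begin{proof}
The family $\mathcal Z|_U\to U$ is finite \'etale of degree $r$. Its total space is irreducible, being the image of the open subset of distinct tuples in $X^r$ under
\[
(x_1,\dots,x_r)\mapsto(\{x_1,\dots,x_r\},x_1).
\]
So its generic fiber is one reduced closed point $z\in X_K$ of degree $r$. Blowing up commutes with flat base change, hence $F=\Bl_zX_K$. Over $\overline K$ this becomes a blowup at $r$ distinct points, which gives smoothness and the intersection numbers.

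Over $K$ the divisor $E$ is prime with complement $X_K\setminus\{z\}$, so $\Pic F$ is generated by $E$ and $\Pic X_K$. If $\Pic X=\ZZ H$, then $h^1(\oO_X)=\dim\Pic^0X=0$, and therefore $\Pic(X^{[r]}\times X)=\Pic X^{[r]}\oplus\ZZ H$ \cite[Exercise III.12.6]{Har}. Every divisor on $X_K$ extends to the smooth variety $X^{[r]}\times X$ by taking closures. Thus $H$ generates $\Pic X_K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cones}(2)]
We express both sides on $F$ and compare them there.

\emph{The threshold of $F$ is $\varepsilon(H,r)$.} Let $t>0$. By (A3), the points of $X^{[r]}$ over which $D_t$ is ample form an open set. This set contains the generic point if and only if it contains a closed point of $U$. By Lemma \ref{lem:closed}, that happens if and only if $t<\varepsilon(H,r)$.

\emph{The set on the right hand side is $\Lambda=\{\lambda\mid D_\lambda\text{ is $\QQ$-effective on }F\}$.} A non-zero section of a multiple of $D_\lambda+p^*A$ stays non-zero on $F$, where $p^*A$ is trivial. Conversely, suppose that $\ell D_\lambda$ has a non-zero section on $F$, with $\ell>0$. Then the coherent sheaf $p_*\oO(\ell D_\lambda)$ has non-zero generic stalk. Its twist by $\ell A$ has a non-zero section for $A$ sufficiently ample, so $\ell(D_\lambda+p^*A)$ is effective.

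\emph{Comparison.} Let $t>0$, so that $D_t.E=rt>0$. By Lemma \ref{lem:generic}, an integral curve $C\ne E$ on $F$ has class $kH-mE$, and $k>0$ because $C.H>0$. Thus $C$ is a positive multiple of $D_\lambda$ with $\lambda=m/k\in\Lambda$. It follows that $D_t$ is nef on $F$ if and only if
\[
D_t.D_\lambda=H^2-rt\lambda\ge0\qquad\text{for all }\lambda\in\Lambda.
\]
In other words, $t\le\varepsilon(H,r)$ if and only if $\sup\Lambda\le H^2/(rt)$. Letting $t$ tend to $\varepsilon(H,r)$ from either side gives the formula.
\end{proof}

The first step is the usual semicontinuity argument for Seshadri constants, as in \cite[Section 1]{EKL}. The twist in the second step is also used in \cite{Bal}.

\section{The lower bound on Seshadri constants}\label{sec:bounds}
In this section $\Pic X=\ZZ H$ and $K_X=aH$ with $a\ge0$. Let $C$ be an integral curve with multiplicity $m\ge1$ at a point $x$. Its strict transform on $\Bl_xX$ has non-negative arithmetic genus, so adjunction \cite[Corollary V.3.7]{Har} gives
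\begin{equation}\label{eq:adjunction}
m(m-1)\le C.(C+K_X)+2.
\end{equation}
For any integer $j$ we have $(m-j)(m-j-1)\ge0$, that is,
\begin{equation}\label{eq:integers}
2jm\le m(m-1)+j(j+1).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
The claim is trivial for $n\le0$, so let $n\ge1$. With $C$ and $m$ as above, we have $C\in|kH|$ for an integer $k\ge1$. Applying \eqref{eq:integers} with $j=kn$, then \eqref{eq:adjunction}, and then $1\le k\le k^2$, we get
\begin{align*}
2knm&\le m(m-1)+kn(kn+1)\\
&\le k(k+a)H^2+2+kn(kn+1)\\
&\le k^2\bigl((a+1)H^2+n(n+1)+2\bigr).
\end{align*}
Hence
\[
\frac{C.H}{m}=\frac{kH^2}{m}\ge\frac{2H^2n}{(a+1)H^2+n(n+1)+2}.
\]
Take the infimum over $C$ and $x$.
\end{proof}

The corollaries in \cite{Bal} for K3 surfaces and for surfaces of general type with effective generator are special cases. That paper also has a variant for non-effective $H$, which we recover in the same way.

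\begin{proposition}
Let $b$ be the least positive integer with $bH$ effective. Then for every integer $n\ge1$
\[
\varepsilon(H)\ge\frac{2bH^2n}{(ab+b^2)H^2+n(n+1)+2}.
\]
\end{proposition}
\begin{proof}
Now write $C\in|kbH|$, where $k\ge1$ is rational. We claim that
\[
2knm\le m(m-1)+k^2n(n+1).
\]
If $m\le n$, the right side minus the left side is $(m-kn)^2+k^2n-m\ge0$. If $m\ge n+1$, then $(m-1)(n+1)\ge mn$. So the two summands on the right have product at least $(knm)^2$, and hence sum at least $2knm$. The claim and \eqref{eq:adjunction} give
\[
2knm\le k^2\bigl((ab+b^2)H^2+n(n+1)+2\bigr),
\]
which is the required bound for $C.H/m=kbH^2/m$.
\end{proof}

\begin{remark}\label{rem:compare}
Let $\mu>1$ be the solution of $\mu(\mu-1)=(a+1)H^2+2$. Solving \eqref{eq:adjunction} for $m$ over the real numbers, as in \cite{Sze} and \cite{Hal}, yields $\varepsilon(H)\ge H^2/\mu$. Theorem \ref{thm:bound} replaces the denominator $\mu$ by
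\[
\mu+\frac{(\mu-n)(\mu-n-1)}{2n}.
\]
For $n=\lfloor\mu\rfloor$ this is smaller than $\mu$, unless $\mu$ is an integer. For a K3 surface of degree $14$, for example, \cite{Knu} gives $3$, \cite{Hal} gives about $3.09$, and Theorem \ref{thm:bound} gives $28/9\approx3.11$. So the improvement that came from the nef cone of the Hilbert scheme is accounted for by the integrality of $m$.
\end{remark}

\section{A question}
The proof of Theorem \ref{thm:bound} also shows when the bound is attained for some $n\ge1$. If $k\ge2$, the last step of the chain loses at least $2(k^2-1)\ge\frac32k^2$, so these curves stay uniformly away from the bound. If $k=1$, only finitely many values of $m$ occur. Equality therefore holds if and only if some curve in $|H|$ has a point of multiplicity $m\in\{n,n+1\}$ with $m(m-1)=(a+1)H^2+2$. Such a curve is rational. For K3 surfaces this is the configuration behind the first exceptional case in \cite{Knu}.

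\begin{question}
For which pairs $(a,H^2)$ is there a surface with $\Pic X=\ZZ H$ and $K_X=aH$ that carries such a curve?
\end{question}

\begin{thebibliography}{DKMS}
\bibitem[Bal]{Bal} J. Baltes, \emph{Hilbert schemes and Seshadri constants}, arXiv:2409.09694.
\bibitem[Bau]{Bau} Th. Bauer, \emph{Seshadri constants on algebraic surfaces}, Math. Ann. 313 (1999), 547--583.
\bibitem[BHL+]{BHL} B. Bolognese, J. Huizenga, Y. Lin, E. Riedl, B. Schmidt, M. Woolf, X. Zhao, \emph{Nef cones of Hilbert schemes of points on surfaces}, Algebra Number Theory 10 (2016), 907--930.
\bibitem[Dem]{Dem} J.-P. Demailly, \emph{Singular Hermitian metrics on positive line bundles}, Lecture Notes in Math. 1507, Springer, 1992, 87--104.
\bibitem[DKMS]{DKMS} M. Dumnicki, A. K\"uronya, C. Maclean, T. Szemberg, \emph{Rationality of Seshadri constants and the Segre--Harbourne--Gimigliano--Hirschowitz conjecture}, Adv. Math. 303 (2016), 1162--1170.
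\bibitem[EGA]{EGA} A. Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique III, premi\`ere partie}, Publ. Math. IH\'ES 11 (1961).
\bibitem[EKL]{EKL} L. Ein, O. K\"uchle, R. Lazarsfeld, \emph{Local positivity of ample line bundles}, J. Differential Geom. 42 (1995), 193--219.
\bibitem[ES]{ES} G. Ellingsrud, S. A. Str{\o}mme, \emph{An intersection number for the punctual Hilbert scheme of a surface}, Trans. Amer. Math. Soc. 350 (1998), 2547--2552.
\bibitem[Fog]{Fog} J. Fogarty, \emph{Algebraic families on an algebraic surface}, Amer. J. Math. 90 (1968), 511--521.
\bibitem[Hal]{Hal} M. Halic, \emph{About the surjectivity of the Wahl map of nodal curves on K3 surfaces}, arXiv:1312.3492.
\bibitem[Har]{Har} R. Hartshorne, \emph{Algebraic Geometry}, Springer, 1977.
\bibitem[Knu]{Knu} A. L. Knutsen, \emph{A note on Seshadri constants on general K3 surfaces}, arXiv:0704.2377.
\bibitem[Laz]{Laz} R. Lazarsfeld, \emph{Positivity in Algebraic Geometry I}, Springer, 2004.
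\bibitem[Nag]{Nag} M. Nagata, \emph{On the 14-th problem of Hilbert}, Amer. J. Math. 81 (1959), 766--772.
\bibitem[SS]{SS} B. Strycharz-Szemberg, T. Szemberg, \emph{Remarks on the Nagata conjecture}, Serdica Math. J. 30 (2004), 405--430.
\bibitem[Sze]{Sze} T. Szemberg, \emph{An effective and sharp lower bound on Seshadri constants on surfaces with Picard number 1}, arXiv:0711.0584.
\end{thebibliography}
\end{document}
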